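\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spt}{\widetilde{\operatorname{Sp}}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\scF}{\mathcal{F}}

\title{Lagrangian surgery\\ in flat Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

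\begin{document}
\maketitle

\begin{abstract}
We prove that a connected Lagrangian submanifold of Maslov class zero
in a flat Calabi-Yau 3-fold is homologically essential
if it is obtained from linear tori by Polterovich surgery.
The main step is to show that any compact acausal set
of graded Lagrangian planes in $\bC^3$ is almost calibrated
for some flat Calabi-Yau structure.
The latter statement is false in $\bC^4$.
\end{abstract}

\section{Introduction}

Homological mirror symmetry for the quintic 3-fold is a theorem
of Sheridan \cite{Sheridan} and of Nohara and Ueda \cite{NU}.
One would like to use such equivalences to constrain Lagrangian submanifolds.
This has been done in complex dimension two,
where Lagrangian tori of Maslov class zero in abelian and K3 surfaces
have non-zero primitive homology classes \cite{AS, SS, EV}.
Abouzaid and Smith \cite[Section 9]{AS} also treat
Lagrangian tori in $T^{2n}$.

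In dimension three one does not know whether a connected, graded and
unobstructed Lagrangian in a compact K\"ahler Calabi-Yau manifold
can be null-homologous, even for a sphere in the quintic.
The self-intersection number gives no information,
since the intersection form is skew-symmetric.
The conjectures of Thomas and Yau \cite{TY} and Joyce \cite{Joyce}
decompose a Lagrangian into special Lagrangians,
but the periods of the pieces may cancel.
Some hypothesis beyond the grading is needed,
because $\bC^3$ contains a Lagrangian $S^1 \times S^2$
of Maslov class zero \cite{EEMS}.

The obvious way to look for a null-homologous example
is to glue special Lagrangians by surgery,
letting the phases drift until the classes add up to zero.
We show that this cannot be done with linear pieces:

\begin{theorem} \label{th:surgery}
Let $T_1, \dots, T_m$ be Lagrangian affine subtori
of a flat torus $T = \bC^3/\Gamma$.
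Assume that any two of them are disjoint or transverse,
and that no three have a common point.
Let $L$ be obtained from their union by Polterovich surgery
at all the double points.
If $L$ is connected and has Maslov class zero,
then $[L] \ne 0$ in $H_3(T;\bR)$.

More generally, let a finite group $G$ act on $T$
by affine maps with linear parts in $\SU(3)$, permuting the $T_i$,
and perform the surgery equivariantly.
If $L$ has a $G$-invariant grading and $L/G$ is connected,
then the image of $[L]$ in $H_3(T/G;\bR)$ is non-zero.
\end{theorem}

There is no restriction on the number of tori or on their phases.
The proof rests on a convexity property of the space $\Lt$
of graded Lagrangian planes.
This space has a phase function $\theta : \Lt \to \bR$,
an action of the universal cover $\Spt$ of the symplectic group,
and an invariant partial order.
A subset is \emph{acausal} if no two distinct points in it are comparable.
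Two transverse planes in $\bC^3$ are incomparable
exactly when their Maslov index is $1$ or $2$.

\begin{theorem} \label{th:convex}
For any compact acausal set $K$ of graded Lagrangian planes in $\bC^3$,
there is an element $\gamma \in \Spt$ such that
$0 < \theta < \pi$ on $\gamma K$.
\end{theorem}

In particular, a closed graded Lagrangian immersion in $T$
whose tangent planes form an acausal set is almost calibrated
for some flat Calabi-Yau structure with the same symplectic form.
The mirror of Theorem \ref{th:surgery} is the following:

\begin{corollary} \label{cr:bundles}
Let $E$ be a complex elliptic curve without complex multiplication.
Let $F_1, \dots, F_m \in D^b \operatorname{coh} E^3$ be shifts of
simple semihomogeneous vector bundles
such that $\Hom^{\le 0}(F_i, F_j) = 0$ for $i \ne j$.
Assume that the graph joining $i$ and $j$ when $\chi(F_i, F_j) \ne 0$
is connected.
Then any iterated extension of the $F_i$ in which each of them occurs
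has non-zero Chern character.
\end{corollary}

These results fall short of the question we started from.
We prove nothing about the quintic,
and we do not treat arbitrary unobstructed Lagrangians in $T$,
or surgery along clean intersections.
What we obtain is a complete answer for transverse surgery
in the flat case, by the following steps:
\begin{enumerate}
\item
An acausal set extends to an acausal hypersurface $\Sigma \subset \Lt$.
\item
A 3-form which is positive on $\Sigma$ restricts to a cubic
with real roots on each timelike circle.
Its zero set is therefore a union of achronal sheets.
\item
We deform $\Sigma$ to the special Lagrangian Grassmannian.
If positivity is lost on the way, then there is a linear relation among points
where $\Sigma$ touches two consecutive sheets.
This contradicts the skew-symmetry of the intersection form.
\item
Disjoint tori may have comparable tangent planes.
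A second use of skew-symmetry deals with them.
\end{enumerate}
The dimension matters, as Remark \ref{rm:four} shows.

The analogue of Theorem \ref{th:convex} in $\bC^2$ comes from the fact that
the intersection form is symmetric and has a fixed sign on acausal pairs.
This is familiar in anti-de Sitter geometry \cite{Mess, BS}.
The partial order on $\Lt$ is classical; see \cite{Arnold, Galiay}.
Three-forms which vanish on no Lagrangian plane were studied
by Haiden \cite{Haiden}, and related to stability conditions on $E^3$
by Haiden and Sung \cite{HS}.
Restricting a form to a circle of planes is a device found in their work,
and real-rooted cubics play a similar role in \cite{BMS, Li}.
Lemma \ref{lm:normal} is an argument of Kempf-Ness type \cite{KN},
close in spirit to the normal forms in \cite{Haiden, HS}.
We have not found Theorems \ref{th:surgery} and \ref{th:convex}
in the literature.

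The paper is arranged as follows.
Section \ref{sc:planes} collects elementary facts
on graded Lagrangian planes.
Section \ref{sc:sheets} studies zero sets of 3-forms
and contains the key Proposition \ref{pr:contact}.
Theorem \ref{th:convex} is proved in Section \ref{sc:positivity},
Theorem \ref{th:surgery} in Section \ref{sc:surgery},
and Corollary \ref{cr:bundles} in Section \ref{sc:bundles}.

\section{Graded Lagrangian planes} \label{sc:planes}

Let $V = \bC^n$, with its standard symplectic form $\omega$
and $\Omega = dz_1 \wedge \dots \wedge dz_n$.
Following \cite{Seidel}, a \emph{graded Lagrangian plane} is a pair
$x = (L_x, \theta(x))$ of a Lagrangian subspace and a real number
such that $e^{-i\theta(x)} \Omega$ is real on $L_x$.
These pairs form the universal cover $\Lt$ of the Lagrangian Grassmannian.
Let $[x] \in \wedge^n_\bR V$ be the unit volume element of $L_x$
with $\Omega([x]) = e^{i\theta(x)}$.
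The shift and the rotation are defined by
$$
 x[k] = (L_x, \theta(x) + k\pi), \qquad
 e^{it} x = (e^{it} L_x, \theta(x) + nt),
$$
so that $e^{i\pi} x = x[n]$, and $x[1]$ has volume element $-[x]$.
The action of $\Spt$ commutes with the shift,
and $[\gamma x]$ is a positive multiple of $\gamma_* [x]$.
The group $\SU(n)$ acts on $\Lt$,
preserving $\theta$ and commuting with rotations.

For $x, y \in \Lt$, there is an orthonormal basis $(e_j)$ of $L_x$
such that $L_y$ is spanned by vectors $e^{i\alpha_j} e_j$.
The angles are uniquely determined by the normalization
$$
 \alpha_1 \ge \dots \ge \alpha_n \ge \alpha_1 - \pi, \qquad
 \alpha_1 + \dots + \alpha_n = \theta(y) - \theta(x),
$$
and they depend continuously on $(x,y)$.
Extend them to a non-increasing sequence
$(\alpha_j(x,y))_{j \in \bZ}$ by $\alpha_{j+n} = \alpha_j - \pi$.
Then one has
\begin{gather*}
 \alpha_j(x, y[k]) = \alpha_j(x[-k], y) = \alpha_{j-k}(x,y), \\
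 \alpha_j(x, e^{it} y) = \alpha_j(x,y) + t, \qquad
 \alpha_j(y,x) = -\alpha_{n+1-j}(x,y).
\end{gather*}
The wedge product gives a bilinear form $\chi$ on $\wedge^n_\bR V$,
skew-symmetric for odd $n$, such that
\begin{equation} \label{eq:chi}
 \chi([x],[y]) = \sin \alpha_1(x,y) \cdots \sin \alpha_n(x,y).
\end{equation}
If $x$ and $y$ are transverse, then their \emph{index}
is the integer $\mu = \mu(x,y)$ with
$\alpha_{n-\mu} > 0 > \alpha_{n-\mu+1}$.
It is locally constant, hence $\Spt$-invariant.
It satisfies $\mu(y,x) = n - \mu(x,y)$ and
$\mu(x[k], y[l]) = \mu(x,y) + k - l$,
and the sign of \eqref{eq:chi} is $(-1)^\mu$.

We write $x \le y$ if $\alpha_n(x,y) \ge 0$,
and $x \ll y$ if $\alpha_n(x,y) > 0$.
Note that $x \le x[1]$,
and that $\theta(x) < \theta(y)$ if $x \le y$ and $x \ne y$.
A subset of $\Lt$ is \emph{achronal} if it contains no pair $x \ll y$,
and \emph{acausal} if it contains no pair $x \le y$ with $x \ne y$.
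For a transverse pair, both conditions mean $0 < \mu < n$.

\begin{lemma} \label{lm:monotone}
If $y \le z$, then $\alpha_j(x,y) \le \alpha_j(x,z)$ for all $x$ and $j$.
The relations $\le$ and $\ll$ are $\Spt$-invariant.
\end{lemma}

\begin{proof}
Call a real analytic path $z_t$ in $\Lt$ \emph{positive}
if the quadratic form $v \mapsto \omega(v, \dot v)$ on $L_{z_t}$
is positive definite. This notion is $\Spt$-invariant.
We may assume $L_x = \bR^n$.
Write $L_{z_t} = u_t \bR^n$ with $u_t$ unitary
and set $H = -i u^{-1} \dot u$,
so that positivity means $H + H^T > 0$.
The unitary matrix $g = u u^T$ has eigenvalues $e^{2i\alpha_j(x,z_t)}$,
and $-i g^{-1} \dot g$ is unitarily conjugate to $H + H^T$.
Hence each $\alpha_j(x, z_t)$ is strictly increasing along a positive path.
In particular, the endpoints $y, z$ of such a path satisfy $y \ll z$.

Conversely, if $y \ll z$, then the spans of
$e^{it\alpha_j(y,z)} e_j$ for $t \in [0,1]$
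form a positive path from $y$ to $z$.
This proves the lemma for $\ll$, and the relation $\le$ is its closure.
\end{proof}

It follows that $\le$ is transitive,
and that $x \ll y \le z$ implies $x \ll z$.

Let $S = \theta^{-1}(0) \cong \SU(n)/\operatorname{SO}(n)$.
Any point of $\Lt$ is uniquely written as $e^{it} p$ with $p \in S$.
Set $d(p,q) = -\alpha_n(p,q)$ for $p, q \in S$, so that
$$
 e^{is} p \le e^{it} q \iff t - s \ge d(p,q).
$$
The function $d$ is continuous and vanishes on the diagonal,
and it is positive elsewhere.
It is not symmetric,
but it satisfies $d(p,r) \le d(p,q) + d(q,r)$ by transitivity.

An \emph{achronal hypersurface} is an achronal set
meeting every orbit of the rotation.
Equivalently, it is the graph $\Sigma = \{ e^{if(p)} p \}$
of a function $f : S \to \bR$ with
\begin{equation} \label{eq:lip}
 f(q) - f(p) \le d(p,q).
\end{equation}
It is acausal if the inequality is strict for $p \ne q$.
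Functions satisfying \eqref{eq:lip} are equicontinuous.
Define the \emph{height} by $h_\Sigma(e^{it} p) = t - f(p)$.
Then \eqref{eq:lip} gives
\begin{equation} \label{eq:height}
 x \le y \Rightarrow h_\Sigma(x) \le h_\Sigma(y), \qquad
 x \ll y \Rightarrow h_\Sigma(x) < h_\Sigma(y).
\end{equation}
In particular $h_\Sigma(x) \le h_\Sigma(x[1])$.
This inequality is strict if $\Sigma$ is acausal,
since otherwise a rotation takes both $x$ and $x[1]$ into $\Sigma$.

\begin{lemma} \label{lm:extension}
A non-empty compact achronal set $K$ lies in an achronal hypersurface,
which can be chosen invariant under the stabilizer of $K$ in $\SU(n)$.
If $K$ is acausal, then it lies in an acausal hypersurface.
\end{lemma}

\begin{proof}
The set $K$ is the graph of a function $f_0$ on a closed set $K_0 \subset S$.
The functions
$$
 f_+(p) = \min_{k \in K_0} (f_0(k) + d(k,p)), \qquad
 f_-(p) = \max_{k \in K_0} (f_0(k) - d(p,k))
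$$
extend $f_0$ and satisfy \eqref{eq:lip}. This gives the first claim.

Let $K$ be acausal and fix $p \ne q$.
The function $f = \min(f_+, f_-(q) + d(q, \cdot\,))$
also extends $f_0$ and satisfies \eqref{eq:lip}. One has
$$
 f(q) - f(p) = \max \bigl( f_-(q) - f_+(p), \, -d(q,p) \bigr).
$$
The first entry equals
$f_0(k') - f_0(k) - d(k,p) - d(q,k')$ for some $k, k' \in K_0$.
It is non-positive if $k = k'$.
It is less than $d(p,q)$ if $k \ne k'$,
by acausality and the triangle inequality.
Hence \eqref{eq:lip} is strict for $f$ in a neighborhood of $(p,q)$.
Countably many such neighborhoods cover the complement of the diagonal.
If $f_1, f_2, \dots$ are the corresponding extensions,
then the graph of $\sum_m 2^{-m} f_m$ is acausal and contains $K$.
\end{proof}

\section{Zero sets of three-forms} \label{sc:sheets}

From now on we assume $n = 3$.
Let $\scF$ be the finite-dimensional space of functions
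$x \mapsto \rho([x])$ on $\Lt$, where $\rho$ is a real 3-form on $V$.
We write $\rho(x)$ for $\rho([x])$.
The space $\scF$ is closed under differentiation along the rotation.
If the $(3,0)$-part of $\rho$ is $a\Omega$,
then $t \mapsto \rho(e^{it}x)$ is a trigonometric polynomial
with frequencies $\pm 1$ and $\pm 3$, and
\begin{equation} \label{eq:top}
 \text{the coefficient of $e^{3it}$ in $\rho(e^{it}x)$ is } a e^{i\theta(x)}.
\end{equation}

For an achronal hypersurface $Z$, put $h_k(x) = h_Z(x[-k])$.
This is the height over $Z[k]$, and one has
$$
 h_k \ge h_{k+1}, \qquad h_{k+3} = h_k - \pi.
$$

\begin{definition}
An achronal hypersurface $Z$ is \emph{algebraic} if
$$
 \rho_Z = \sin h_0 \, \sin h_1 \, \sin h_2
$$
belongs to $\scF$.
A set \emph{lies over} $Z$ if $h_0 \ge 0 \ge h_1$ on it,
that is, if it lies between $Z$ and $Z[1]$.
\end{definition}

We record four properties of an algebraic hypersurface $Z$.
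\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
A uniform limit of algebraic hypersurfaces is algebraic,
since $\scF$ is finite-dimensional.
\item
The function $\rho_Z$ is non-negative on any set lying over $Z$,
since $h_0 \in [0,\pi]$ and $h_1, h_2 \in [-\pi,0]$ there.
It vanishes at $x$ exactly when $h_k(x) = 0$ for some $k \in \bZ$.
\item
The function $\theta - h_0 - h_1 - h_2$ is constant.
Indeed, it is continuous,
and it is constant modulo $2\pi$ by \eqref{eq:top}.
\item
For $z \in Z$, set $b_1(z) = -h_1(z)$ and $b_2(z) = -h_2(z)$,
so that $0 \le b_1 \le b_2 \le \pi$ and
$\rho_Z(e^{it}z) = \sin t \, \sin(t - b_1) \sin(t - b_2)$.
Let $P$ and $-2Q$ be the first and second derivatives of $\rho_Z$
along the rotation. Then $P, Q \in \scF$, and
\begin{equation} \label{eq:PQ}
 P = \sin b_1 \sin b_2, \qquad Q = \sin(b_1 + b_2) \qquad \text{on } Z.
\end{equation}
\end{enumerate}

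A \emph{circle} is a path $c(t) = \gamma e^{it} x$ with $\gamma \in \Spt$.
It satisfies $c(t) \ll c(t')$ for $t < t'$, and $c(t+\pi) = c(t)[3]$.
By \eqref{eq:height}, it meets any achronal hypersurface exactly once.
Hence $\Spt$ takes acausal hypersurfaces to acausal hypersurfaces.

\begin{lemma} \label{lm:sheets}
Let $\rho$ be a 3-form with $(3,0)$-part $a\Omega$,
which is positive on an acausal hypersurface $\Sigma$.
Then $\rho = 8|a| \rho_Z$ on $\Lt$ for an algebraic hypersurface $Z$,
and $\Sigma$ lies over $Z$.
Any subgroup of $\SU(3)$ preserving $\Sigma$ and $\rho$ preserves $Z$.
\end{lemma}

\begin{proof}
Let $c$ be a circle, meeting $\Sigma[k]$ at time $t_k$.
Then $t_k < t_{k+1}$ and $t_{k+3} = t_k + \pi$,
and $\rho(c(t_k))$ has sign $(-1)^k$.
Up to a positive factor,
$\rho(c(t))$ is a cubic form in $(\cos t, \sin t)$.
It therefore has exactly one zero in each interval $(t_{k-1}, t_k)$.
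This shows that
$$
 Z = \{ x \in \Lt \mid \rho(x) = 0, \ h_\Sigma(x) < 0 < h_\Sigma(x[1]) \}
$$
meets every circle exactly once.

Suppose that $x \ll y$ for $x, y \in Z$.
If $\alpha_1(x,y) \ge \pi$, then $x[1] \le y$,
so that $0 < h_\Sigma(x[1]) \le h_\Sigma(y) < 0$, which is absurd.
Otherwise $\alpha_1, \alpha_2, \alpha_3$ lie in $(0,\pi)$.
There is then a shear of each line $\bC e_j$ fixing $e_j$ and sending $ie_j$
to a positive multiple of $e^{i\alpha_j} e_j$.
These define $\gamma \in \Spt$ with $\gamma x = x$ and
$\gamma e^{i\pi/2} x = y$.
So $x$ and $y$ lie on one circle, which is again absurd.
Hence $Z$ is an achronal hypersurface,
and $\Sigma$ lies over it.

On each orbit of the rotation,
$\rho$ and $\rho_Z$ are cubic forms with the same three roots,
and both are positive on $\Sigma$.
By \eqref{eq:top}, their ratio is $8|a|$.
The last claim is clear from the definition of $Z$.
\end{proof}

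The next proposition is the key to the proof.

\begin{proposition} \label{pr:contact}
Let $\Sigma$ be an acausal hypersurface
lying over an algebraic hypersurface $Z$.
Then $\sum_i w_i [x_i] \ne 0$ for any non-empty finite set of points
$x_i \in \Sigma$ and any weights $w_i > 0$.
\end{proposition}

\begin{proof}
Suppose that the sum vanishes.
By (ii), one has $\rho_Z(x_i) = 0$,
and hence $h_0(x_i) = 0$ or $h_1(x_i) = 0$, for every $i$.
Let $B$ be the set of $i$ with $h_0(x_i) = 0$,
and let $A$ be its complement.
For $j \in A$, put $y_j = x_j[-1] \in Z$.
The relation becomes
\begin{equation} \label{eq:v}
 v := \sum_{i \in B} w_i [x_i] = \sum_{j \in A} w_j [y_j].
\end{equation}

Since $\Sigma$ is acausal, any $x \in \Sigma$ satisfies
$h_\Sigma(x[-1]) < 0 < h_\Sigma(x[1])$.
Since $\Sigma$ lies over $Z$, one has $h_0 \ge h_\Sigma \ge h_1$ everywhere.
It follows that $h_2(x) < 0 < h_{-1}(x)$,
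that is, $-\pi < h_2(x) < 0$.
For $j \in A$, we have $b_1(y_j) = -h_2(x_j)$ and
$b_2(y_j) = \pi - h_0(x_j)$. Thus
\begin{equation} \label{eq:ranges}
 0 < b_2(x_i) < \pi \quad (i \in B), \qquad
 0 < b_1(y_j) \le b_2(y_j) < \pi \quad (j \in A).
\end{equation}
By \eqref{eq:PQ}, we obtain $P(y_j) > 0$ and $P(x_i) \ge 0$.
If $P(x_i) = 0$, then $b_1(x_i) = 0$ and $Q(x_i) > 0$.
Applying $P$ and then $Q$ to \eqref{eq:v},
one sees that neither $A$ nor $B$ is empty.

Take $i \in B$ and $j \in A$, and write $\beta_k = \alpha_k(y_j, x_i)$.
The distinct points $x_j$ and $x_i$ are incomparable,
which means $\alpha_1(x_j,x_i) > 0 > \alpha_3(x_j,x_i)$.
Since $\beta_k = \alpha_{k-1}(x_j,x_i)$, this says
$$
 \pi > \beta_1 \ge \beta_2 > 0.
$$
On the other hand, $y_j$ and $x_i$ lie in the achronal set $Z$, so that
$$
 0 \ge \beta_3 \ge \beta_1 - \pi > -\pi.
$$
Hence $\chi([y_j],[x_i]) \le 0$ by \eqref{eq:chi},
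with equality only if $\beta_3 = 0$.
As $\chi$ is skew-symmetric, \eqref{eq:v} gives
$$
 \sum_{j \in A, \, i \in B} w_j w_i \, \chi([y_j],[x_i]) = \chi(v,v) = 0.
$$
Therefore $\beta_3 = 0$ for every pair, so that
$y_j \le x_i$ and $\theta(y_j) < \theta(x_i)$.

Now \eqref{eq:height} gives $b_k(x_i) \le b_k(y_j)$ for $k = 1, 2$.
At least one of these inequalities is strict,
because $\theta + b_1 + b_2$ is constant on $Z$ by (iii).
Since $Q/P = \cot b_1 + \cot b_2$, we deduce from \eqref{eq:ranges} that
$$
 Q(x_i) P(y_j) - P(x_i) Q(y_j) > 0.
$$
This also holds when $P(x_i) = 0$, since $Q(x_i) > 0$ in that case.
Multiplying by $w_i w_j$ and summing,
we obtain $Q(v)P(v) - P(v)Q(v) > 0$, a contradiction.
\end{proof}

\section{Positivity on acausal sets} \label{sc:positivity}

\begin{proposition} \label{pr:positive}
For any acausal hypersurface $\Sigma$,
there is a 3-form which is positive on $\Sigma$.
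\end{proposition}

\begin{proof}
Let $\Sigma$ be the graph of $f$.
The graph $\Sigma_s$ of $sf$ is acausal for $s \in [0,1]$.
Let $J$ be the set of $s \in [0,1]$ such that
some 3-form is positive on $\Sigma_s$.
It is open by compactness,
and it contains $0$ since $\operatorname{Re}\Omega = 1$ on $\Sigma_0$.

Let $s_m \in J$ converge to $s$.
By Lemma \ref{lm:sheets}, $\Sigma_{s_m}$ lies over
an algebraic hypersurface $Z_m$.
The functions defining the $Z_m$ are equicontinuous
and lie between $s_m f - \pi$ and $s_m f$.
A subsequence therefore converges to an algebraic hypersurface $Z$,
and $\Sigma_s$ lies over $Z$.
By Proposition \ref{pr:contact},
the convex hull of the compact set $\{ [x] \mid x \in \Sigma_s \}$
does not contain the origin.
This hull is compact, so some linear form is positive on it.
Hence $J$ is closed, and $1 \in J$.
\end{proof}

\begin{corollary} \label{cr:achronal}
Let $K$ be a non-empty finite achronal set,
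invariant under a finite subgroup $G \subset \SU(3)$.
Then $K$ lies over a $G$-invariant algebraic hypersurface.
\end{corollary}

\begin{proof}
By Lemma \ref{lm:extension}, $K$ lies in the graph of
a $G$-invariant function $f$ satisfying \eqref{eq:lip}.
The graph $\Sigma_s$ of $sf$ is acausal for $0 \le s < 1$.
Average the form in Proposition \ref{pr:positive} over $G$.
Lemma \ref{lm:sheets} then gives a $G$-invariant algebraic hypersurface
over which $\Sigma_s$ lies.
Take a subsequential limit as $s \to 1$.
\end{proof}

\begin{lemma} \label{lm:normal}
Let $\rho$ be a 3-form which is positive on an acausal hypersurface $\Sigma$.
Then there are $\gamma \in \Sp(6,\bR)$ and $a \in \bC^\times$ such that
$\gamma^* \rho = 2 \operatorname{Re}(a e^{i\theta})$ on $\Lt$.
\end{lemma}

\begin{proof}
Let $a(\gamma)\Omega$ be the $(3,0)$-part of $\gamma^*\rho$.
Lemma \ref{lm:sheets}, applied to $\gamma^*\rho$
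and a lift of $\gamma^{-1}$ acting on $\Sigma$, gives
\begin{equation} \label{eq:bound}
 |\gamma^*\rho| \le 8 |a(\gamma)| \quad \text{on } \Lt.
\end{equation}
Let $(e_j)$ be the standard basis of $\bC^3$.
For unitary $k$, the form $\rho$ cannot vanish on both
$k(e_1 \wedge e_2 \wedge e_3)$ and $k(e_1 \wedge e_2 \wedge ie_3)$.
Otherwise it vanishes along the path $k(e_1 \wedge e_2 \wedge e^{it}e_3)$.
A lift of this path to $\Lt$ crosses $\Sigma$,
since its phase tends to $\pm\infty$.
By compactness, the larger of the two absolute values
is at least some $c > 0$ independent of $k$.

Write $\gamma = k D k'$ with $k, k'$ unitary,
where $D e_j = \lambda_j e_j$, $D (ie_j) = \lambda_j^{-1} ie_j$
and $\lambda_1 \ge \lambda_2 \ge \lambda_3 \ge 1$.
The map $D$ stretches both of the above 3-vectors
by a factor of at least $\lambda_1$.
Thus \eqref{eq:bound} gives $8|a(\gamma)| \ge c \lambda_1$,
so that $|a|$ attains a positive minimum on $\Sp(6,\bR)$.
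Replacing $\rho$ by a pull-back,
we may assume that the minimum is attained at the identity.

Let $\varepsilon$ be the $(3,0)$-vector with $\Omega(\varepsilon) = 1$.
The derivative of $a$ in the direction $\xi \in \mathfrak{sp}(6,\bR)$
is $\rho(\xi \cdot \varepsilon)$.
If $\xi$ is antilinear, then $i\xi$ is also an antilinear element
of $\mathfrak{sp}(6,\bR)$,
and replacing $\xi$ by $i\xi$ multiplies the derivative by $-i$.
Minimality of $|a|$ therefore implies $\rho(\xi \cdot \varepsilon) = 0$
for all antilinear $\xi$.

For $x \in \Lt$, let $\xi$ be the antilinear map
equal to $1$ on $L_x$ and to $-1$ on $iL_x$.
It exchanges the $(1,0)$ and $(0,1)$-parts of each vector in $L_x$.
The $(2,1)$-part of $[x]$ is thus $e^{i\theta(x)} \xi \cdot \varepsilon$.
So $\rho$ kills this part and its conjugate, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
By Lemma \ref{lm:extension},
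we may assume that $K$ is an acausal hypersurface.
By Proposition \ref{pr:positive} and Lemma \ref{lm:normal},
after moving $K$ by an element of $\Spt$,
a function $\operatorname{Re}(a e^{i\theta})$ is positive on $K$.
Since $K$ is connected, $\theta(K)$ lies in an open interval of length $\pi$.
A rotation takes this interval to $(0,\pi)$.
\end{proof}

\section{Surgery on linear tori} \label{sc:surgery}

The tangent planes of the tori in Theorem \ref{th:surgery}
are not assumed to be achronal,
since there is no condition on the gradings of two disjoint tori.
The following proposition allows for this.

\begin{proposition} \label{pr:finite}
Let $(x_i)_{i \in I}$ be a non-empty finite family in $\Lt$ such that
$\mu(x_i,x_j) \in \{1,2\}$ whenever $x_i$ and $x_j$ are transverse.
Join $i$ and $j$ by an edge in this case.
Let a finite group $G$ act on $I$, and on $\Lt$ through $\SU(3)$,
in such a way that $x_{gi} = g x_i$.
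If $G$ is transitive on the connected components of the graph,
then $\sum_i w_i [x_i] \ne 0$ for any weights $w_i > 0$.
\end{proposition}

\begin{proof}
If there are no edges, then $I$ is a single orbit.
All the $x_i$ then have the same phase,
and $\Omega$ does not vanish on the sum.
So we may assume that every vertex lies on an edge.
Suppose that the sum is zero.

Orient each edge by writing $i \to j$ if $\mu(x_i,x_j) = 1$,
so that $\chi([x_i],[x_j]) < 0$.
We first note the following:
\begin{quote}
$(*)$ \ If no arrow enters a subset $I' \subset I$ from outside,
then $I'$ is a union of components.
\end{quote}
Indeed, let $v'$ and $v''$ be the partial sums
over $I'$ and its complement.
Then $\chi(v',v'') = -\chi(v',v') = 0$,
while each arrow leaving $I'$ contributes a negative term
and all other terms vanish.

Next we show that the family is achronal.
Suppose that $x_l \ll x_m$, and put $I' = \{ i \mid x_i \ll x_m \}$.
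For $i \in I'$, the planes $x_i$ and $x_m$ are not transverse,
since their index would be non-positive.
One of the positive angles $\alpha_1, \alpha_2, \alpha_3$ of $(x_i,x_m)$
is thus a multiple of $\pi$.
Hence $\alpha_1(x_i,x_m) \ge \pi$, that is, $x_i[1] \le x_m$.
If $j \to i$, then
$\alpha_3(x_j, x_i[1]) = \alpha_2(x_j,x_i) > 0$, so that
$$
 x_j \ll x_i[1] \le x_m
$$
and $j \in I'$.
By $(*)$, the set $I'$ contains the component of $l$.
So $\theta(x_m)$ is greater than every phase occurring in that component.
This is impossible,
since $G$ preserves phases and is transitive on components.

By Corollary \ref{cr:achronal},
the family lies over a $G$-invariant algebraic hypersurface $Z$.
The relation forces $\rho_Z(x_i) = 0$ for all $i$, so that
$$
 N_i = \{ k \in \bZ \mid h_k(x_i) = 0 \}
$$
is a non-empty finite interval.
Let $i \to j$, $k \in N_i$ and $k' \in N_j$.
The transverse planes $x_i[-k]$ and $x_j[-k']$ lie in $Z$,
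so that their index $1 - k + k'$ is $1$ or $2$.
Hence
\begin{equation} \label{eq:N}
 \max N_i \le \min N_j \qquad \text{whenever } i \to j.
\end{equation}
In particular, $\min N_i + \max N_i$ does not decrease along arrows.
By $(*)$ applied to its sublevel sets, it is constant on each component.
Since every vertex lies on an edge,
\eqref{eq:N} now shows that each $N_i$ is a single point,
which depends only on the component of $i$.
By $G$-invariance, $N_i = \{k\}$ for one integer $k$ and all $i$.

It follows that $0 < b_1 \le b_2 < \pi$ at each point $x_i[-k] \in Z$.
By \eqref{eq:PQ}, one has $(-1)^k P(x_i) > 0$ for all $i$.
This contradicts $\sum_i w_i [x_i] = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:surgery}]
The first statement is the case of the trivial group,
since a grading of $L$,
that is, a continuous lift of its tangent planes to $\Lt$,
exists exactly when the Maslov class vanishes.
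The complement of the surgery regions in $T_i$ is connected,
so the grading has a constant value $x_i \in \Lt$ there.

Near a double point, choose affine Darboux coordinates
in which the two branches are $\bR^3$ and $i\bR^3$.
For one of the two orderings of the branches,
the surgery \cite{Polterovich} replaces them by
$\{ \sigma(t) u \mid t \in \bR, \ u \in S^2 \subset \bR^3 \}$.
Here $\sigma$ is an embedded curve in the first quadrant of $\bC^\times$,
which comes in along the real axis and leaves along the imaginary axis.
The phase of this neck is $2 \arg \sigma + \arg \dot\sigma$
up to a constant,
and it changes by $\pi - \pi/2 = \pi/2$ from one end to the other.
The angles between the two graded ends are therefore
$(\pi/2, \pi/2, -\pi/2)$, and their index is $1$.
By the invariance of the index,
$\mu(x_i,x_j) \in \{1,2\}$ whenever $T_i$ and $T_j$ meet.

Two of the tori meet exactly when $x_i$ and $x_j$ are transverse,
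since transverse subtori of complementary dimensions always intersect.
Thus the components of $L$ correspond to those of the graph
in Proposition \ref{pr:finite}.
The surgeries take place in balls, so that
$$
 [L] = \sum_i \operatorname{vol}(T_i) \, [x_i]
 \in \wedge^3_\bR V = H_3(T;\bR).
$$
This class is non-zero by Proposition \ref{pr:finite}.
It is $G$-invariant, and $H_3(T;\bR)^G$ maps isomorphically
to $H_3(T/G;\bR)$.
\end{proof}

\section{Semihomogeneous bundles} \label{sc:bundles}

The rational N\'eron-Severi group of $E^3$
is the space of symmetric rational $3 \times 3$ matrices,
and the ample classes are the positive definite ones.
We use the following facts,
which come from Mukai \cite{Mukai}
and Mumford's index theorem \cite[Section 16]{Mumford}.
A simple semihomogeneous bundle $F$ of rank $r$ and slope $M = c_1(F)/r$
has $\ch F = r e^M$, and there is such a bundle for each rational $M$.
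For two such bundles, one has $\chi(F,F') = rr' \det(M'-M)$.
If this number is non-zero, then $\Ext^k(F,F') \ne 0$ exactly when
$k$ is the number of negative eigenvalues of $M'-M$.

\begin{proof}[Proof of Corollary \ref{cr:bundles}]
For a symmetric matrix $M$, let $x_M$ be the plane
$\{ u + iMu \mid u \in \bR^3 \}$
with phase $\operatorname{tr} \arctan M$.
The shear taking $x_M$ to $x_0$ takes $x_{M'}$ to $x_{M'-M}$.
Hence $x_M$ and $x_{M'}$ are transverse exactly when $\det(M'-M) \ne 0$,
and their index is the number of negative eigenvalues of $M'-M$.

If $F_i$ is the shift by $k$ of a bundle of slope $M$, put $x_i = x_M[k]$.
Then $x_i$ and $x_j$ are transverse exactly when $\chi(F_i,F_j) \ne 0$,
and in this case $\Hom^{\mu(x_i,x_j)}(F_i,F_j) \ne 0$.
The assumption gives $\mu(x_i,x_j) \ge 1$ and $\mu(x_j,x_i) \ge 1$,
so that both indices lie in $\{1,2\}$.

Up to universal signs, the coordinates of $e^M$ are the minors of $M$,
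which are the Pl\"ucker coordinates of $x_M$.
So one injective linear map sends each $\ch F_i$
to a positive multiple of $[x_i]$.
The Chern character of the extension is a combination of the $\ch F_i$
with positive coefficients, and Proposition \ref{pr:finite} applies.
\end{proof}

\begin{remark} \label{rm:four}
Theorem \ref{th:convex} and Corollary \ref{cr:bundles}
fail in dimension four.
The map $R(x) = (e^{i\pi/4} x)[-1]$ on graded planes in $\bC^4$
has order four and preserves $\theta$.
It acts on 4-vectors of type $(p,4-p)$ by $-i^{p-2}$.
Hence $\sum_{k=0}^3 [R^k x]$ has only components of types $(4,0)$ and $(0,4)$,
and it depends only on $\theta(x)$.

Let $x = (\bR^4, 0)$, and let $y$ be spanned by the vectors
$e^{i\alpha_j} e_j$ with
$$
 (\alpha_j) = (\pi/2 + b, \ \pi/2 - b, \ b, \ -b), \qquad
 b = \arctan(1/2),
$$
and graded by $\theta(y) = \pi$. Then
$$
 \sum_{k=0}^3 \bigl( [R^k x] + [R^k y] \bigr) = 0.
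$$
The eight planes are pairwise transverse.
One has $\mu(x,R^k x) = \mu(y,R^k y) = k$ for $k = 1,2,3$,
and $\mu(x,R^k y) = 1$ for all $k$.
So they form an acausal set on which no 4-form is positive.

The planes are rational for the lattice $\bZ[i]^4$.
After a rational symplectic transformation,
they are shifts of planes $x_M$ with rational $M$.
They then give eight shifted semihomogeneous bundles on $E^4$,
which satisfy the hypotheses of Corollary \ref{cr:bundles}
and have a positive integral relation among their Chern characters.
\end{remark}

\begin{remark}
Flatness is used to compare tangent planes at different points,
and it provides the rotation along which a period becomes a cubic.
We do not know a substitute for this rotation
in the Fukaya category of the quintic.
\end{remark}

\end{document}
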